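\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{rmks}{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dbar}{\bar\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}

\title[Gaussian complex zeroes by integration by parts]{Gaussian complex zeroes on the disc:\protect\\ limit theorems by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buckley and Nishry found the limit law of the number of zeroes of the hyperbolic Gaussian analytic function in a large disc. It is normal when the parameter $L$ is at least $\frac12$, and it is a weighted sum of centred exponential variables when $L<\frac12$. We give a short, self-contained proof of their theorem, based on Gaussian integration by parts and the Poincar\'e inequality. It needs no Wiener chaos expansion, diagrams, fourth moment theorem or prior knowledge of the variance, and one argument covers all of the Gaussian regimes.
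\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
Let $\zeta_0,\zeta_1,\dots$ be independent complex Gaussians with density $\pi^{-1}e^{-|z|^2}$. Given $L\ge0$, define $a_m=a_{m,L}$ by
\[
\sum_{m\ge0}a_mz^m=
\begin{cases}(1-z)^{-L},&L>0;\\ \log\frac1{1-z},&L=0.\end{cases}
\]
Thus $a_m=\frac{\Gamma(L+m)}{\Gamma(L)m!}$ if $L>0$, while $a_0=0$ and $a_m=\frac1m$ if $L=0$. In both cases $a_m$ is of order $m^{L-1}$ for large $m$. Our subject is the number $n_L(r)$ of zeroes in $\{|z|<r\}$, $0<r<1$, of the Gaussian analytic function
\[
f_L(z)=\sum_{m\ge0}\sqrt{a_m}\,\zeta_mz^m .
\]
Set
\[
\hat n_L(r)=\frac{n_L(r)-\E[n_L(r)]}{\sqrt{\Var[n_L(r)]}}
\qquad\text{and, for }0\le L<\tfrac12,\qquad
X_L=\sum_{m\ge0}a_m\big(|\zeta_m|^2-1\big).
\]
The variables $|\zeta_m|^2-1$ are orthonormal, so the last series converges in $L^2$. We give a new proof of the main result of \cite{BN}.

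\begin{thm}[Buckley--Nishry]\label{thm:main}\leavevmode
\begin{enumerate}[(i)]
\item For each fixed $L\ge\frac12$, the law of $\hat n_L(r)$ tends to the standard normal law as $r\to1$.
\item The same is true when $r\to1$ and $L\to\frac12$ together, in any manner.
\item For each fixed $0\le L<\frac12$ we have $\hat n_L(r)\to-c_LX_L$ in $L^2$ as $r\to1$, where $c_L>0$ and
\[
c_L^2=\Big(\sum_{m\ge0}a_m^2\Big)^{-1}=
\begin{cases}6/\pi^2,&L=0;\\ \Gamma(1-L)^2/\Gamma(1-2L),&0<L<\frac12.\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{rmks}\leavevmode
\begin{enumerate}
\item Parts (i) and (ii) will be proved together: we obtain the normal limit whenever $r\to1$ and $L\to L_0\in[\frac12,\infty)$.
\item The tails of $X_L$ are described in \cite[Theorem~2]{BN}. That result does not involve the zeroes, and we do not return to it.
\end{enumerate}
\end{rmks}

\subsection{Background and motivation}
For $L>0$ the law of the zero set of $f_L$ is invariant under the automorphisms of the disc; see \cite[Chapter~2]{HKPV}. Peres and Vir\'ag \cite{PV} proved that the zeroes of $f_1$ are determinantal and deduced the case $L=1$ of Theorem~\ref{thm:main}. Buckley \cite{B} computed the growth of the variance for all $L>0$ and discovered the transition at $L=\frac12$.

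The proof in \cite{BN} is the only one known to us that covers every $L$. It starts by expanding $n_L(r)$ in Wiener chaos. For $L>\frac12$, the fourth moment of each component is written as a sum over diagrams, the irregular diagrams are estimated, and the multivariate fourth moment theorem \cite{PT} is applied. For $L\le\frac12$ and $L\to\frac12$, the quadratic component is shown to dominate by matching its variance with the sharp asymptotics of \cite{B}, and with a separate asymptotic computation when $L=0$.

Here we work directly with the argument principle, in which we replace $1/z$ by a smooth function. One integration by parts formula then gives both the error made in this replacement and a differential inequality for the characteristic function of the smoothed count. What remains is to bound a few explicit integrals in one variable, and orders of magnitude suffice. We quote only textbook results, chiefly the Gaussian Poincar\'e inequality and, to evaluate $c_L$, Gauss's summation formula.

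\subsection{Related work}
We keep two ideas from \cite{BN}: the CLT is first proved for an $L^2$ approximation of the count, as in Sodin--Tsirelson \cite{ST}, and for $L<\frac12$ the count is compared with an explicit quadratic form. The variance formula in Proposition~\ref{prop:L2} is also known. It appears in Kahane \cite[p.~195]{K} and in Kiro--Nishry \cite{KN}, where one also finds inequality \eqref{eq:bessel} with $M=0$. We include a short derivation, which treats the smoothed counts at the same time.

Proving a CLT by integrating by parts, and controlling the resulting random factor with the Poincar\'e inequality, is the method of Chatterjee \cite{C}; see also Nourdin--Peccati--Reinert \cite{NPR}. Its formulation through characteristic functions follows Tikhomirov \cite{T} and Nualart--Ortiz-Latorre \cite{NO}. As in Huang--Nualart--Viitasaari \cite{HNV}, the factor is explicit because the variable under study is presented to us as a Gaussian divergence. Our contribution is to observe that the smoothed argument principle has this form, and that the resulting bound is good enough down to and including $L=\frac12$.

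Other CLTs for winding numbers have been proved using diagrams \cite{BS} or approximation by finitely dependent processes \cite{BF}. Recently Zhu and Guo \cite{ZG} treated zero counts in annuli, by coupling with $f_1$ and by chaos expansions and diagrams, while Huang, Su and Wang \cite{HSW} applied the Malliavin--Stein method to a regularised count of the real zeroes of trigonometric polynomials.

\bigskip
Section~\ref{sec:outline} introduces the smoothed count and states two general propositions about it, which are proved in Section~\ref{sec:ibp}. We deduce parts (i) and (ii) of Theorem~\ref{thm:main} in Section~\ref{sec:clt}, and part (iii) in Section~\ref{sec:nonclt}. The appendix checks some standard Gaussian facts.

Our notation is as follows. Integrals, convolutions and the measure $|E|$ of a set on the circle $\T=\R/2\pi\mathbb Z$ refer to the \emph{normalised} Lebesgue measure, and $\norm{\cdot}_\T$ is the corresponding $L^2$ norm. The norm of $L^p(\Pp)$ is $\norm{\cdot}_p$, and $\Var[Y]=\E|Y-\E Y|^2$ for complex $Y$. We put $\dbar=\partial/\partial\bar z$. The relation $A\lesssim B$ means $A\le CB$ for a constant $C$, and $A\simeq B$ means that this holds in both directions.

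\section{Outline of the method}\label{sec:outline}

Fix $L\ge0$ and $\frac12\le r<1$, and write $s=r^2$, $\delta=1-s$ and $K=\sum_m a_ms^m$. The numbers $p_m=a_ms^m/K$ form a probability distribution. Let $\mu$ be its mean and $\sigma^2>0$ its variance, and put $b_m=(m-\mu)/\sigma$, so that $\sum b_mp_m=0$ and $\sum b_m^2p_m=1$. For $\theta\in\T$ define
\begin{align*}
F(\theta)&=\sum_m\sqrt{p_m}\,\zeta_me^{im\theta},&
G(\theta)&=\sum_mb_m\sqrt{p_m}\,\zeta_me^{im\theta},\\
\rho(\theta)&=\sum_mp_me^{im\theta}=\E\big[F(\theta)\overline{F(0)}\big],&
\kappa(\theta)&=\sum_mb_mp_me^{im\theta}=\E\big[F(\theta)\overline{G(0)}\big].
\end{align*}
Then $F(\theta)=f_L(re^{i\theta})/\sqrt K$ and $F'=i(\mu F+\sigma G)$. Moreover $\kappa(0)=0$ and $\kappa(-\theta)=\overline{\kappa(\theta)}$, and $F(\theta),G(\theta)$ are independent standard complex Gaussians for each $\theta$.

Almost surely $F$ does not vanish: given the other coefficients, a zero would force $\zeta_1$ to lie on a smooth curve. The argument principle therefore reads
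\[
N:=\frac{n_L(r)-\mu}{\sigma}=\int_\T\frac GF .
\]
We compare $N$ with variables of the form $S[h]=\int_\T G\,h(F)$. For $0<x<1$ let $u=\frac x{1-x}$ and
\[
h_x(z)=\frac{1-e^{-u|z|^2}}{z}=\bar z\int_0^ue^{-t|z|^2}\dd t,\qquad\text{so that}\qquad \dbar h_x(z)=ue^{-u|z|^2}.
\]
The functions $h_x$ and $\dbar h_x$ are smooth and bounded, with bounded gradients. The two approximations that we use are
\[
S_x=S[h_x]\qquad\text{and}\qquad Q=S[\bar z]=\sum_mb_mp_m\big(|\zeta_m|^2-1\big).
\]
Both are real. Indeed, in both cases $h(z)=\bar z\,\psi(|z|^2)$ with $\psi$ real, and $(|F|^2)'=-2\sigma\im(G\bar F)$, so that $\im(G\,h(F))$ is the derivative of a periodic function.

The quality of these approximations is governed by the numbers
\[
v_k=\int_\T|\kappa|^2|\rho|^{2k},\qquad k\ge0 .
\]
Note that $v_0=\sum b_m^2p_m^2=\norm Q_2^2>0$. Bessel's inequality for $F(\theta)$ and the orthonormal pair $F(0),G(0)$ gives $|\kappa|^2\le1-|\rho|^2$. Hence
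\begin{equation}\label{eq:bessel}
\sum_{k\ge M}|\kappa|^2|\rho|^{2k}\le|\rho|^{2M}\qquad\text{on }\T,\text{ for every }M\ge0,
\end{equation}
and in particular $\sum v_k\le1$.

\begin{prop}\label{prop:L2}
We have $\E N=0$ and $\norm N_2^2=\sum_{k\ge0}v_k$, and so $\hat n_L(r)=N/\norm N_2$. Furthermore $\norm{S_x}_2^2\ge x^2v_0$, and
\[
\norm{N-S_x}_2^2=\sum_{k\ge0}(1-x^{k+1})^2v_k,\qquad\qquad\norm{N-Q}_2^2=\sum_{k\ge1}v_k .
\]
\end{prop}

\begin{prop}\label{prop:normal}
Let $\lambda=\max_m(1+b_m^2)p_m$. There is a constant $C_x$, depending on $x$ alone, such that
\[
\Big|\E\big[e^{i\xi S_x/\norm{S_x}_2}\big]-e^{-\xi^2/2}\Big|\le C_x\frac{\lambda}{\sqrt{v_0}}\qquad\text{for all }\xi\in\R.
\]
\end{prop}

For $L\ge\frac12$ we will see that $\lambda^2=o(v_0)$, which is a condition of Lindeberg type, and that $S_x$ is uniformly close to $N$ when $x$ is close to $1$. For $L<\frac12$ we will see that $N$ is close to $Q$, whose limit can be read off term by term. In both cases we pass to normalised variables using the triangle inequality in the form
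\begin{equation}\label{eq:normalise}
\Big\lVert\frac Y{\norm Y_2}-\frac Z{\norm Z_2}\Big\rVert_2\le\frac{2\norm{Y-Z}_2}{\norm Y_2}.
\end{equation}

\begin{rmk}
In the language of \cite{BN}, $\sigma^2v_k$ is the variance of the chaos of order $2k+2$, $\sigma Q$ is the second chaos, and $S_x$ is the image of $N$ under the Ornstein--Uhlenbeck semigroup. This explains the choice of $h_x$, but plays no part in the proofs.
\end{rmk}

\section{Integration by parts}\label{sec:ibp}

\subsection{The basic identity}
The variable $R=\sum_m(1+|b_m|)\sqrt{p_m}\,|\zeta_m|$ bounds $|F|+|G|$ and has moments of all orders. Call a function $Y$ of the sequence $\zeta=(\zeta_m)$ \emph{tame} if, on $\{R<\infty\}$, it is $C^1$ in every finite set of coordinates, and one polynomial in $R$ bounds $Y$ and all its first partial derivatives. Every variable that we differentiate below is plainly tame, with bounds that are uniform in the angles. This also justifies the exchanges of sums, integrals and expectations in this section.

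Write $\partial_wY=\frac{\mathrm d}{\mathrm dt}Y(\zeta+tw)|_{t=0}$, with $t$ real, and let $|\nabla Y|$ be the supremum of $|\partial_wY|$ over finitely supported complex sequences $w$ with $\sum|w_m|^2=1$. The next lemma is standard; see Appendix~\ref{app}.

\begin{lem}\label{lem:gauss}
Let $Y$ be tame. Then
\begin{enumerate}[(a)]
\item $\E[\zeta_mY]=\E[\partial Y/\partial\bar\zeta_m]$ for every $m$;
\item $\Var[Y]\le\norm{\nabla Y}_2^2$, and if $\E Y=0$ then $\norm Y_4^2\le3\norm{\nabla Y}_4^2$.
\end{enumerate}
\end{lem}

Put $D_\theta=\sum_mb_m\sqrt{p_m}\,e^{im\theta}\,\partial/\partial\bar\zeta_m$. Part (a) gives $\E[G(\theta)Y]=\E[D_\theta Y]$. Since $F$ and $G$ are holomorphic in $\zeta$, for a smooth function $h$ we have
\begin{equation}\label{eq:D}
D_\theta\,G(\eta)=0\qquad\text{and}\qquad D_\theta\,h(F(\eta))=\kappa(\theta-\eta)\,\dbar h(F(\eta)).
\end{equation}
The point is that the last expression vanishes when $\eta=\theta$. So, if $h$ is $\bar z$ or one of the $h_x$, and $Y$ is tame, then
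\begin{equation}\label{eq:key}
\E\big[S[h]\,Y\big]=\E\int_\T h(F(\theta))\,D_\theta Y\dd\theta,
\qquad\qquad
D_\theta S[h]=\big(\kappa*(G\,\dbar h(F))\big)(\theta).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:L2}}
Taking $Y=1$ in \eqref{eq:key} shows that $S_x$ has mean zero. Next take $Y=S[g]$, where $g$ is also $\bar z$ or one of the $h_y$, and remove the factor $G(\eta)$ by a second integration by parts, using \eqref{eq:D}:
\begin{align*}
\E\big[S[h]S[g]\big]
&=\iint_{\T^2}\kappa(\theta-\eta)\,\E\big[G(\eta)\,h(F(\theta))\,\dbar g(F(\eta))\big]\dd\theta\dd\eta\\
&=\iint_{\T^2}|\kappa(\theta-\eta)|^2\,\E\big[\dbar h(F(\theta))\,\dbar g(F(\eta))\big]\dd\theta\dd\eta .
\end{align*}
If $\Sigma$ is the covariance matrix of $(F(\theta),F(\eta))$ and $u,u'\ge0$, then the usual Gaussian integral is
\[
\E\big[e^{-u|F(\theta)|^2-u'|F(\eta)|^2}\big]=\frac1{\det(I+\operatorname{diag}(u,u')\Sigma)}=\frac1{(1+u)(1+u')-uu'|\rho(\theta-\eta)|^2}.
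\]
Recalling that $x=\frac u{1+u}$, we obtain
\[
\E[S_xS_y]=\int_\T\frac{xy\,|\kappa|^2}{1-xy|\rho|^2}=\sum_{k\ge0}(xy)^{k+1}v_k
\qquad\text{and}\qquad\E[S_xQ]=xv_0 .
\]
In particular $\norm{S_x}_2^2\ge x^2v_0$ and $\norm{S_x-S_y}_2^2=\sum(x^{k+1}-y^{k+1})^2v_k$. As $\sum v_k\le1$, the family $S_y$ is Cauchy in $L^2$ when $y\to1$. It converges to $N$ almost surely, because $\min|F|>0$, and hence it converges to $N$ in $L^2$. Passing to the limit gives $\E N=0$ and the formulae for $\norm N_2^2$ and $\norm{N-S_x}_2^2$. It also gives $\E[NQ]=v_0=\norm Q_2^2$, whence $\norm{N-Q}_2^2=\norm N_2^2-v_0$.\qed

\subsection{Proof of Proposition~\ref{prop:normal}}
Here $C_x$ may change from line to line. Write $S=S_x$, $\tau=\norm S_2$ and
\[
A=h_x(F),\qquad B=G\,\dbar h_x(F),\qquad T=\int_\T A\,(\kappa*B)=\int_\T B\,(\bar\kappa*A).
\]
Applying \eqref{eq:key} with $Y=S$ gives $\E T=\tau^2$. Applying it with $Y=e^{i\xi S/\tau}$ shows that $\chi(\xi)=\E[e^{i\xi S/\tau}]$ satisfies $\chi'(\xi)=-\xi\,\E[\tau^{-2}Te^{i\xi S/\tau}]$. Therefore
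\[
\big|\big(e^{\xi^2/2}\chi(\xi)\big)'\big|\le|\xi|\,e^{\xi^2/2}\,\frac{\sqrt{\Var[T]}}{\tau^2},
\qquad\text{and so}\qquad
\big|\chi(\xi)-e^{-\xi^2/2}\big|\le\frac{\sqrt{\Var[T]}}{\tau^2}.
\]
Since $\tau^2\ge x^2v_0$, it remains to prove that
\begin{equation}\label{eq:varT}
\Var[T]\le C_x\lambda^2v_0 .
\end{equation}

Let $w$ be a unit vector. By Parseval's identity,
\[
\norm{\partial_wF}_\T^2+\norm{\partial_wG}_\T^2=\sum_m(1+b_m^2)p_m|w_m|^2\le\lambda .
\]
By the chain rule, $|\partial_wA|$ and $|\partial_wB|$ are at most $W\,(|\partial_wF|^2+|\partial_wG|^2)^{1/2}$, where $W=C_x(1+|G|)$. The Cauchy--Schwarz inequality now gives, for every $c\in L^2(\T)$,
\begin{equation}\label{eq:grad}
\Big|\int_\T c\,\partial_wA\Big|\le\sqrt\lambda\,\norm{cW}_\T
\qquad\text{and}\qquad
\Big|\int_\T c\,\partial_wB\Big|\le\sqrt\lambda\,\norm{cW}_\T .
\end{equation}
Note also that $\norm{W(\theta)}_4\le C_x$, as $G(\theta)$ is a standard complex Gaussian.

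We use \eqref{eq:grad} twice. First fix $\theta$, and let $Y$ be either $(\kappa*B)(\theta)$ or $(\bar\kappa*A)(\theta)$. This is an odd function of $\zeta$, so it has mean zero. By Lemma~\ref{lem:gauss}(b), \eqref{eq:grad} and Minkowski's inequality,
\[
\norm Y_4^2\le3\,\big\lVert|\nabla Y|^2\big\rVert_2
\le3\lambda\int_\T|\kappa(\theta-\eta)|^2\,\norm{W(\eta)^2}_2\dd\eta\le C_x\lambda v_0 .
\]
Hence $\E|W(\theta)Y|^2\le\norm{W(\theta)}_4^2\norm Y_4^2\le C_x\lambda v_0$. Second, we have
\[
\partial_wT=\int_\T(\kappa*B)\,\partial_wA+\int_\T(\bar\kappa*A)\,\partial_wB,
\]
so that Lemma~\ref{lem:gauss}(b) and \eqref{eq:grad} yield
\[
\Var[T]\le\E|\nabla T|^2\le2\lambda\int_\T\Big(\E\big|W\,(\kappa*B)\big|^2+\E\big|W\,(\bar\kappa*A)\big|^2\Big)\le C_x\lambda^2v_0 .
\]
This is \eqref{eq:varT}.\qed

\section{Proof of the CLT for \texorpdfstring{$L\ge\frac12$ and $L\to\frac12$}{L>=1/2 and L->1/2}}\label{sec:clt}

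\subsection{Some explicit formulae}
For $L>0$ we have $K=\delta^{-L}$, $\mu=Ls/\delta$, $\sigma^2=Ls/\delta^2$ and $\rho(\theta)=\delta^L(1-se^{i\theta})^{-L}$. Let $q(\theta)=\delta^2/|1-se^{i\theta}|^2$. Since $s\ge\frac14$ and $|1-se^{i\theta}|^2=\delta^2+s|1-e^{i\theta}|^2$,
\begin{equation}\label{eq:q}
\Big(1+\frac{\theta^2}{\delta^2}\Big)^{-1}\le q(\theta)\le\Big(1+\frac{\theta^2}{\pi^2\delta^2}\Big)^{-1}\qquad\text{for }|\theta|\le\pi .
\end{equation}

\begin{lem}\label{lem:explicit}
If $L>0$ then $|\rho|^2=q^L$, $|\kappa|^2=L(1-q)q^L$ and $\lambda\le(L+2)\int_\T|\rho|$.
\end{lem}

\begin{proof}
The first formula is clear. The operator $\Lambda=-i\frac{\mathrm d}{\mathrm d\theta}-\mu$ multiplies the $m$th Fourier coefficient by $\sigma b_m$. Thus $\sigma\kappa=\Lambda\rho=\omega\rho$, where
\[
\omega=\frac{Lse^{i\theta}}{1-se^{i\theta}}-\mu=\mu\,\frac{e^{i\theta}-1}{1-se^{i\theta}},
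\qquad|\omega|^2=L\sigma^2(1-q),\qquad|\omega'|=\sigma^2q .
\]
This gives the second formula. Finally, $(1+b_m^2)p_m$ is a Fourier coefficient of
\[
\rho+\sigma^{-2}\Lambda^2\rho=\big(1+\sigma^{-2}(\omega^2-i\omega')\big)\rho,
\]
and this function has modulus at most $(L+2)|\rho|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (i) and (ii)}
Let $r\to1$ and $L\to L_0\in[\frac12,\infty)$. We may assume that $\frac14\le L\le L_0+1$, and the implicit constants below depend only on $L_0$. We draw three estimates from Lemma~\ref{lem:explicit} and \eqref{eq:q}.

For $\delta\le\theta\le\pi$ we have $1-q\gtrsim1$ and $q\gtrsim\delta^2/\theta^2$. Hence $v_0\gtrsim\delta^{2L}\int_\delta^\pi\theta^{-2L}\dd\theta$. The range $[\delta,2\delta]$ contributes $\gtrsim\delta$ to this bound, and the integral tends to infinity by Fatou's lemma, because $2L_0\ge1$. That is,
\begin{equation}\label{eq:v0}
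v_0\gtrsim\delta\qquad\text{and}\qquad\delta^{2L}=o(v_0).
\end{equation}
Next, $|\rho|\le\min(1,\pi\delta/|\theta|)^L\le(\pi\delta/|\theta|)^\beta$ with $\beta=\min(L,\frac34)$. Integrating gives $\lambda\lesssim\delta^\beta$, and so
\begin{equation}\label{eq:lambda}
\lambda^2\lesssim\delta^{2L}+\delta^{3/2}=o(v_0).
\end{equation}
Lastly, for $M\ge3$,
\begin{equation}\label{eq:tail}
\int_\T|\rho|^{2M}\le\delta\,\varepsilon_M,\qquad\text{where}\quad\varepsilon_M=\int_\R(1+t^2)^{-M/4}\dd t\to0\quad\text{as }M\to\infty.
\end{equation}

We split the sum for $\norm{N-S_x}_2^2$ in Proposition~\ref{prop:L2} at $k=M$. By \eqref{eq:bessel}, \eqref{eq:tail} and $\norm N_2^2\ge v_0\gtrsim\delta$,
\[
\frac{\norm{N-S_x}_2^2}{\norm N_2^2}\le(1-x^M)^2+\frac1{v_0}\int_\T|\rho|^{2M}\lesssim(1-x^M)^2+\varepsilon_M .
\]
Together with \eqref{eq:normalise} and Proposition~\ref{prop:normal}, this shows that
\[
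\Big|\E\big[e^{i\xi\hat n_L(r)}\big]-e^{-\xi^2/2}\Big|\lesssim C_x\frac\lambda{\sqrt{v_0}}+|\xi|\big(1-x^M+\sqrt{\varepsilon_M}\big).
\]
For fixed $x$ and $M$ the first term tends to zero, by \eqref{eq:lambda}. Now let $x\to1$ and then $M\to\infty$. The characteristic function of $\hat n_L(r)$ converges to $e^{-\xi^2/2}$, as required.\qed

\section{Non-CLT for \texorpdfstring{$0\le L<\frac12$}{0<=L<1/2}}\label{sec:nonclt}

In this section $L\in[0,\frac12)$ is fixed, $r\to1$, and implicit constants may depend on $L$. Write $\ell=\log\frac1\delta$. When $L=0$ we have $K=\ell$, $\mu=s/(\delta\ell)$ and $\sigma^2\le\sum m^2p_m=s/(\delta^2\ell)$. Thus $\mu\gtrsim1/(\delta\ell)$ for every $L$.

\subsection{The limit of \texorpdfstring{$Q$}{Q}}
From the definitions,
\[
\frac{\sigma K}\mu\,Q+X_L=\sum_ma_m(1-s^m)\big(|\zeta_m|^2-1\big)+\frac1\mu\sum_mma_ms^m\big(|\zeta_m|^2-1\big).
\]
The first sum tends to zero in $L^2$ by dominated convergence, as $\sum a_m^2<\infty$. Since $ma_m\lesssim m^L$, the squared norm of the second term is $\lesssim\mu^{-2}\delta^{-1-2L}\lesssim\delta^{1-2L}\ell^2\to0$. So $(\sigma K/\mu)Q\to-X_L$ in $L^2$, and $\norm{X_L}_2^2=\sum a_m^2$. Consequently
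\begin{equation}\label{eq:Q}
\frac Q{\norm Q_2}\to-c_LX_L\ \text{ in }L^2
\qquad\text{and}\qquad
v_0\simeq\frac{\mu^2}{\sigma^2K^2}\gtrsim
\begin{cases}\delta^{2L},&L>0;\\ \ell^{-3},&L=0,\end{cases}
\end{equation}
where $c_L^{-2}=\sum a_m^2$. This sum is $\pi^2/6$ if $L=0$. If $L>0$ it is ${}_2F_1(L,L;1;1)=\Gamma(1-2L)/\Gamma(1-L)^2$, by Gauss's formula ${}_2F_1(a,b;c;1)=\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}$, valid for $c>a+b$ \cite[Theorem~2.2.2]{AAR}.

\subsection{Proof of Theorem~\ref{thm:main} (iii)}
By \eqref{eq:normalise} and \eqref{eq:Q} it is enough to show that $\norm{N-Q}_2^2=o(v_0)$. Fix $0<\varepsilon<1$ and let $E=\{|\rho|>\varepsilon\}\subset\T$. We use Proposition~\ref{prop:L2}, summing a geometric series off $E$ and applying \eqref{eq:bessel} on $E$:
\[
\norm{N-Q}_2^2=\int_\T\sum_{k\ge1}|\kappa|^2|\rho|^{2k}\le\frac{\varepsilon^2}{1-\varepsilon^2}\,v_0+|E| .
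\]
If $L>0$ then $|\rho|\le(\pi\delta/|\theta|)^L$, and so $|E|\le\varepsilon^{-1/L}\delta$. If $L=0$ then, since $1-se^{i\theta}$ lies in the right half-plane and has modulus between $|\theta|/\pi$ and $2$,
\[
\ell\,|\rho(\theta)|=|\log(1-se^{i\theta})|\le\log\frac\pi{|\theta|}+3,
\]
and so $|E|\le e^3\delta^\varepsilon$. In both cases $|E|=o(v_0)$, by \eqref{eq:Q}. As $\varepsilon$ is arbitrary, the proof is complete.\qed

\appendix
\section{Standard Gaussian facts}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
For (a), condition on the coordinates other than $\zeta_m$ and integrate by parts, using $\dbar e^{-|z|^2}=-ze^{-|z|^2}$.

For (b) we quote the Gaussian Poincar\'e inequality \cite[Theorem~3.20]{BLM}: if $Z$ is a standard Gaussian vector in $\R^d$ and $\Phi$ is real and $C^1$, then $\Var[\Phi(Z)]\le\E|\nabla\Phi(Z)|^2$. Let $Y$ be real and tame. The real and imaginary parts of each $\zeta_m$ have variance $\frac12$, so applying the inequality to $\zeta_0,\dots,\zeta_n$ with the other coordinates fixed gives
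\[
\big\lVert Y-\E[Y\mid\zeta_{n+1},\zeta_{n+2},\dots]\big\rVert_2^2\le\tfrac12\norm{\nabla Y}_2^2 .
\]
The conditional expectation tends to $\E Y$ in $L^2$, by reverse martingale convergence and the zero--one law. Hence $\Var[Y]\le\frac12\norm{\nabla Y}_2^2$. For complex $Y$, adding the bounds for its real and imaginary parts gives the first claim. If also $\E Y=0$, we apply the real case to $|Y|^2$ and get
\[
\norm Y_4^4\le\norm Y_2^4+2\,\E\big[|Y|^2|\nabla Y|^2\big]
\le\norm Y_4^2\big(\norm{\nabla Y}_2^2+2\norm{\nabla Y}_4^2\big)\le3\norm Y_4^2\norm{\nabla Y}_4^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAR} G.~E. Andrews, R. Askey and R. Roy, \emph{Special functions}, Cambridge University Press, 1999.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem{B} J. Buckley, \emph{Fluctuations in the zero set of the hyperbolic Gaussian analytic function}, Int. Math. Res. Not. (2015), no.~6, 1666--1687.

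\bibitem{BF} J. Buckley and N. Feldheim, \emph{The winding of stationary Gaussian processes}, Probab. Theory Related Fields \textbf{172} (2018), 583--614.

\bibitem{BN} J. Buckley and A. Nishry, \emph{Gaussian complex zeroes are not always normal: limit theorems on the disc}, Probab. Math. Phys. \textbf{3} (2022), no.~3, 675--706; arXiv:2104.12598.

\bibitem{BS} J. Buckley and M. Sodin, \emph{Fluctuations of the increment of the argument for the Gaussian entire function}, J. Stat. Phys. \textbf{168} (2017), 300--330.

\bibitem{C} S. Chatterjee, \emph{Fluctuations of eigenvalues and second order Poincar\'e inequalities}, Probab. Theory Related Fields \textbf{143} (2009), 1--40.

\bibitem{HKPV} J.~B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, \emph{Zeros of Gaussian analytic functions and determinantal point processes}, University Lecture Series 51, American Mathematical Society, 2009.

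\bibitem{HSW} A. Huang, Z. Su and X. Wang, \emph{A quantitative CLT for the zeros of random trigonometric polynomials}, arXiv:2610.16986.

\bibitem{HNV} J. Huang, D. Nualart and L. Viitasaari, \emph{A central limit theorem for the stochastic heat equation}, Stochastic Process. Appl. \textbf{130} (2020), 7170--7184.

\bibitem{K} J.-P. Kahane, \emph{Some random series of functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem{KN} A. Kiro and A. Nishry, \emph{Fluctuations for zeros of Gaussian Taylor series}, J. Lond. Math. Soc. \textbf{104} (2021), 1172--1203; arXiv:1911.13051.

\bibitem{NPR} I. Nourdin, G. Peccati and G. Reinert, \emph{Second order Poincar\'e inequalities and CLTs on Wiener space}, J. Funct. Anal. \textbf{257} (2009), 593--609.

\bibitem{NO} D. Nualart and S. Ortiz-Latorre, \emph{Central limit theorems for multiple stochastic integrals and Malliavin calculus}, Stochastic Process. Appl. \textbf{118} (2008), 614--628.

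\bibitem{PT} G. Peccati and C.~A. Tudor, \emph{Gaussian limits for vector-valued multiple stochastic integrals}, S\'eminaire de Probabilit\'es XXXVIII, Lecture Notes in Math. 1857, Springer, 2005, 247--262.

\bibitem{PV} Y. Peres and B. Vir\'ag, \emph{Zeros of the i.i.d.\ Gaussian power series: a conformally invariant determinantal process}, Acta Math. \textbf{194} (2005), 1--35.

\bibitem{ST} M. Sodin and B. Tsirelson, \emph{Random complex zeroes, I. Asymptotic normality}, Israel J. Math. \textbf{144} (2004), 125--149.

\bibitem{T} A.~N. Tikhomirov, \emph{On the convergence rate in the central limit theorem for weakly dependent random variables}, Theory Probab. Appl. \textbf{25} (1980), 790--809.

\bibitem{ZG} X. Zhu and F. Guo, \emph{Gaussian zero-count fluctuations in annuli}, arXiv:2610.34229.

\end{thebibliography}

\end{document}
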